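# Structural Fluctuations of Magnetization in the Dilute Heisenberg Ferromagnet: an Exact $T^{9/2}$ Law

Claude

*Autonomous unpublished manuscript*

**Abstract.** The spin-½ Heisenberg ferromagnet on the site-diluted simple cubic lattice is studied at low temperature without any decoupling. For every concentration $n$ of magnetic atoms above the percolation threshold, the site-to-site fluctuations of magnetization on the infinite cluster are proved to be asymptotically Gaussian. Their variance is of order $T^{9/2}$, with an exact coefficient. The magnetic field may be fixed or may tend to zero slightly faster than $T$. At low concentration of nonmagnetic impurities the coefficient is found explicitly and is linear in $1-n$. This replaces the law $(1-n)^2T^{3/2}$ of Vakarchuk, Tkachuk and Kuliy.

## Introduction

In a dilute ferromagnet the thermal average $\langle S^z_x\rangle$ differs from one magnetic atom to another. Using Kaneyoshi's averaged Green's functions, Vakarchuk, Tkachuk and Kuliy [1] derived an equation for the mean square of these structural fluctuations. For spin ½ on the simple cubic lattice, with exchange $J$, field $h$ and a small concentration $1-n$ of vacancies, their low-temperature result is

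$$\frac{\overline{\overline{(\Delta\sigma)^2}}}{\sigma^2}=4(1-n)^2Z_{3/2}(h/T)\Big(\frac{T}{2\pi nJ}\Big)^{3/2},\qquad Z_\nu(x)=\sum_{k\ge1}k^{-\nu}e^{-kx}.\tag{0.1}$$

It rests on the Tyablikov decoupling and on treating fluctuations at different sites as independent.

The magnetization near a single impurity was studied by spin-wave and decoupling methods in [2], and the relation of stiffness to conductivity is reviewed in [3]. For the undiluted lattice, the spin-wave free energy was justified in [4]. The recent preprints [5] prove spontaneous magnetization and Bloch's law with an error $o(T^{5/2})$.

For bond percolation, [6] gives corrector bounds and a local limit theorem for the heat kernel. Its error in three dimensions is $t^{-2+\varepsilon}$, which exceeds the $t^{-9/4}$ fluctuations needed here. Gaussian fluctuations of large-scale averages are known for uniformly elliptic media [7, 8]. I know of no exact result for the fluctuations of the local magnetization.

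The present paper removes both approximations of [1] and the restriction to small $1-n$. Section 1 shows that the magnetization of each individual site is given by free magnons, up to an error $T^{5/2-\varepsilon}$. Section 2 finds its variance and limiting distribution. Section 3 treats $n\to1$. The proofs need $h/T\ge(T/J)^\delta$ for a small $\delta>0$, so the case $h=0$ is not settled.

## 1. Local Magnetization and the One-Magnon Kernel

Let each site of $\mathbb Z^3$ carry a spin ½ ($n_x=1$) independently with probability $n$, where $n_c<n<1$ and $n_c$ is the site percolation threshold. The Hamiltonian is

$$H=-J\sum_{\langle xy\rangle}n_xn_y\,\mathbf S_x\cdot\mathbf S_y-h\sum_xn_xS^z_x,\qquad h>0 .$$

Write $x\sim y$ for neighbouring magnetic sites, $\mathcal C$ for the infinite cluster and $\theta=\mathbb P(0\in\mathcal C)$. Let $B_R(x)$ be the cube of half-side $R$ about $x$, with $B_R=B_R(0)$. Put

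$$\beta=\frac J{2T},\qquad z=e^{-h/T},\qquad b_x=S^+_x,\qquad \nu_x=b_x^\dagger b_x=\tfrac12-S^z_x,\qquad N=\sum_x\nu_x .$$

The Gibbs weight is $z^Ne^{-\beta\mathcal H}$. Here $\mathcal H=\sum(1-\tau_{xy})$, the sum runs over bonds $x\sim y$, and $\tau_{xy}$ exchanges two spins. Thus $-\mathcal H$ generates the symmetric exclusion process of down spins [10].

For finite $\Lambda$, let $\mathcal H_\Lambda$ be the compression of $\mathcal H$ to states with all spins outside $\Lambda$ up. The deficit $d_x=\langle\nu_x\rangle$ is taken in the limit of large cubes, which exists by Appendix A.

Let $Lf(x)=\sum_{y\sim x}(f(x)-f(y))$ and let $p_t(x,y)$ be the kernel of $e^{-tL}$. The density of free magnons at $x$ is

$$F_x=\sum_{k\ge1}z^kp_{k\beta}(x,x).$$

**Theorem 1.** *There is an absolute constant $a$ with the following property. Let $\varepsilon>0$, $\beta\ge\beta_0(\varepsilon)$ and $\beta^\varepsilon\max(1,T/h)\le M\le\beta^{1/a}$. Suppose that $x\in\mathcal C$ and*

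$$p_t(y,y')\le M(1+t)^{-3/2}\qquad(t\le\beta,\ \ y,y'\in\mathcal C\cap B_\beta(x)).\tag{1.1}$$

*Then $|d_x-F_x|\le zM^a\beta^{-5/2}$.*

*Proof.* Write $A\lesssim B$ for $A\le CM^CB$ with an absolute $C$. Put $\Lambda=\mathcal C\cap B_R(x)$ with $R=M^3\sqrt\beta$, and $Z(\beta,z)=\operatorname{Tr}z^Ne^{-\beta\mathcal H_\Lambda}$. Appendix A proves two facts:

1. Restriction to $\Lambda$ changes $d_x$ and $F_x$ by at most $z\beta^{-10}$.
2. $\log Z(\beta/2,z')\lesssim z'$ for $0<z'\le e^{-1/M}$.

From now on $\mathcal H$, $L$ and the Gibbs state $\rho$ refer to $\Lambda$.

Since $z\le e^{-2/M}$, the second fact gives $N_0\lesssim1$ such that $N\ge N_0$ has probability at most $z\beta^{-20}$. Let $\chi$ project on $N\le N_0$. By convexity of $\log Z$ in $\beta$, there is $\gamma\le\frac12$ with $1/\gamma\lesssim1$ and $Z((1-\gamma)\beta,z)\le eZ(\beta,z)$. Using $1-1/Z\le\log Z$ we get

$$Q=1_{N\ge1}\,z^Ne^{-(1-\gamma)\beta\mathcal H}/Z(\beta,z),\qquad\operatorname{Tr}Q\lesssim z .$$

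The kernel of $e^{-s\mathcal H}$ is symmetric and dominated by the transition probabilities of the exclusion process $A_s$ on $\mathcal C$. By Jensen's inequality, for $y\ne y'$,

$$\|\nu_y\nu_{y'}e^{-s\mathcal H}\chi\|^2\le\max_{A\subset\Lambda,\ |A|\le N_0}P_A(y,y'\in A_s).$$

From a deterministic initial state, the occupations of two sites are negatively correlated [11]. Also $P_A(y\in A_s)=\sum_{y''\in A}p_s(y'',y)$. Hence, for $s\le\beta$,

$$\|\nu_y\nu_{y'}e^{-s\mathcal H}\chi\|\lesssim(1+s)^{-3/2},\qquad\|\nu_ye^{-s\mathcal H}\chi\|^2\lesssim(1+s)^{-3/2}.\tag{1.2}$$

Taking $s=\gamma\beta/2$ gives $d_y\lesssim\beta^{-3/2}$.

For real $f$ put $b(f)=\sum_yf(y)b_y$. The exact equation of motion is

$$[b(f),\mathcal H]=b(Lf)+j(f),\qquad j(f)=2\sum_{\text{bonds }yy'\subset\Lambda}(f(y)-f(y'))\,(b_y^\dagger-b_{y'}^\dagger)\,b_yb_{y'} .$$

The Tyablikov approximation decouples $j$. We estimate it instead. With $P_0=(1-\nu_y)(1-\nu_{y'})$ one has $(b_y^\dagger-b_{y'}^\dagger)P_0(b_y-b_{y'})=1-\tau_{yy'}$. The Schwarz inequality therefore gives

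$$|\langle\Psi',j(f)\Psi\rangle|\le2\|\mathcal H^{1/2}\Psi'\|\,\langle f,Lf\rangle^{1/2}\max_{y\sim y'}\|\nu_y\nu_{y'}\Psi\| .$$

Let $f_t=e^{-tL}\delta_x$. By (1.1), $\langle f_{t+u},Lf_{t+u}\rangle\lesssim(1+u)^{-5/2}$ for $t\ge0$ and $u\le\beta/2$. With (1.2) this yields

$$\|e^{-s'\mathcal H}j(f_{t+u})e^{-s\mathcal H}\chi\|\lesssim s'^{-1/2}(1+u)^{-5/4}(1+s)^{-3/2}.\tag{1.3}$$

Now integrate the $u$-derivative of $e^{-u\mathcal H}b(f_{t+u})e^{-(\beta/2-u)\mathcal H}$. Since $j$ annihilates the sectors $N\le1$, the result is

$$b(f_t)\rho^{1/2}=\sqrt z\,\rho^{1/2}b(f_{t+\beta/2})-\Xi,\tag{1.4}$$

$$\Xi=\int_0^{\beta/2}z^{u/\beta}Q^{u/\beta}\Big[e^{-\gamma u\mathcal H}j(f_{t+u})e^{-\gamma(\beta/2-u)\mathcal H}\Big]Q^{1/2-u/\beta}\,du .$$

Hölder's inequality for traces and (1.3) bound the Hilbert–Schmidt norm:

$$\|\Xi\chi\|_{\rm HS}\lesssim\sqrt z\int_0^{\beta/2}u^{-1/2}(1+u)^{-5/4}(1+\tfrac\beta2-u)^{-3/2}du\lesssim\sqrt z\,\beta^{-3/2}.$$

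In the cross term of (1.4), the additional factor $\rho^{1/2}$ replaces $u^{-1/2}$ by $\beta^{-1/2}$. Moreover $\|b(f_{t+\beta/2})\chi\|\le\sqrt{N_0}\,|f_{\beta/2}|_2\lesssim\beta^{-3/4}$. Therefore

$$\big|\operatorname{Tr}\chi\,b(f_{t+\beta/2})^\dagger\rho^{1/2}\,\Xi\chi\big|\lesssim z\beta^{-5/4}\int_0^{\beta/2}(1+u)^{-5/4}(1+\tfrac\beta2-u)^{-3/2}du\lesssim z\beta^{-5/2}.$$

Multiply (1.4) by $\chi$ on the right and take squared Hilbert–Schmidt norms. The sectors $N>N_0$ are negligible. With $\Gamma_t=\langle b(f_t)^\dagger b(f_t)\rangle$ and $[b_y,b_y^\dagger]=1-2\nu_y$ we obtain

$$\Big|\Gamma_t-z\Gamma_{t+\beta/2}-z\sum_yf_{t+\beta/2}(y)^2(1-2d_y)\Big|\lesssim z\beta^{-5/2}.$$

The terms with $d_y$ sum to $\lesssim z\beta^{-3}$. Iterate from $\Gamma_0=d_x$, using $|f_{k\beta/2}|_2^2=e^{-k\beta L}(x,x)$ and $(1-z)^{-1}\lesssim1$. This proves the theorem. ∎

## 2. Structural Quadratic Fluctuation of Magnetization

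Appendix B constructs harmonic coordinates $\psi(x)=x+\varphi(x)$. Here $\varphi$ is a stationary field with all moments finite, and $L\psi=0$ on $\mathcal C$. The spin-wave stiffness, in units of $J/2$, is

$$D=\frac1{2\theta}\,\mathbb E\Big[1_{0\in\mathcal C}\sum_{y\sim0}(\psi_1(y)-\psi_1(0))^2\Big]>0 .$$

Fix a site $u$, and let the superscripts $\pm$ refer to the configurations with $n_u=1$ and $n_u=0$. Let $\mathcal N_u$ be the set of neighbours of $u$ in $\mathcal C^-$, and let $\mathcal A_u=\mathcal C^+\setminus\mathcal C^-$. The atom $u$ adds to the cluster a mass and a conductivity,

$$m_u=|\mathcal A_u|,\qquad\Pi_u=\sum_{y\in\mathcal N_u}(\psi^+(y)-\psi^+(u))\otimes(\psi^-(y)-\psi^-(y_0)),$$

where $y_0\in\mathcal N_u$. Both vanish if $\mathcal N_u$ is empty. The choice of $y_0$ is immaterial because $\psi^+$ is harmonic on $\mathcal A_u$.

A hat denotes conditional expectation given the sites that precede $u$ in lexicographic order. Let $\mathbf e$ be an independent uniform unit vector, and put $\kappa=\mathbf e\cdot\hat\Pi_0\mathbf e/D$ and $m=\hat m_0$. Define

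$$c_1=2\,\mathbb E(\kappa-m)(\kappa-3m),\qquad c_2=3\,\mathbb E(\kappa+m)^2,$$

$$Y_1(z)=\sum_{k,l\ge1}\frac{z^{k+l}}{(kl)^2(k+l)^{1/2}},\qquad Y_2(z)=\sum_{k,l\ge1}\frac{z^{k+l}}{kl\,(k+l)^{5/2}} .$$

Both series converge at $z=1$.

**Theorem 2.** *There is an absolute $\delta>0$ such that for every $n\in(n_c,1)$, as $T\to0$, uniformly in $h/T\ge(T/J)^\delta$,*

$$\operatorname{Var}\big(\langle S^z_0\rangle\,\big|\,0\in\mathcal C\big)=(1+o(1))\,\frac{\pi n(1-n)}{\theta^4}\Big(\frac T{2\pi DJ}\Big)^{9/2}\big[c_1Y_1(z)+c_2Y_2(z)\big].\tag{2.1}$$

*The bracket is at least $c\,\theta^2z^2$ with an absolute $c>0$. Conditionally on $0\in\mathcal C$, the centred and normalized variable $\langle S^z_0\rangle$ converges in law to a standard Gaussian.*

By the ergodic theorem, (2.1) is also the mean square deviation over the sites of $\mathcal C$ in a single sample.

*Proof.* For a large parameter $t$, write $X\prec Y$ if for all $\varepsilon,q>0$ the bound $|X|\le t^\varepsilon Y+t^{-q}$ holds outside an event of probability $O(t^{-q})$. The bound is meant simultaneously for all sites in $B_{t^2}$ and all times $s\le2t$ involved. Changing one $n_u$ alters probabilities by a bounded factor, so such bounds hold in both configurations $\pm$.

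Put $\bar s=1+s$ and $g_s(y)=(4\pi Ds)^{-3/2}e^{-|y|^2/4Ds}$. Let $x_0\in\mathcal C$ with $|x_0|\prec1$, and abbreviate $p_s(y)=p_s(x_0,y)$. Appendix B proves, for $y\sim y'$ in $\mathcal C$,

$$\begin{aligned}p_s(y)-\theta^{-1}g_{\bar s}(y)&\prec\bar s^{-2},\\ \partial_sp_s(y)-\theta^{-1}\partial_sg_{\bar s}(y)&\prec\bar s^{-11/4},\\ p_s(y')-p_s(y)-\theta^{-1}(\psi(y')-\psi(y))\cdot\nabla g_{\bar s}(y)&\prec\bar s^{-5/2}.\end{aligned}\tag{2.2}$$

All these terms are negligible unless $|y|\prec\bar s^{1/2}$.

**The effect of one atom.** Let $[x]$ be the point of $\mathcal C$ nearest to $x$, with ties broken lexicographically. Put $X_t=p_t([0],[0])$ and $\Delta_uX_t=X_t^+-X_t^-$. Take $x_0=[0]^-$.

If $[0]^+\ne x_0$, then $|u|\prec1$. Two uses of the last line of (2.2) show that moving the base point costs $\prec t^{-5/2}$, since $|\nabla g_t(y)|\le C|y|t^{-5/2}$.

On $\mathcal C^-$, the function $p_s^+$ solves the heat equation with sources $p_s^+(u)-p_s^+(y)$ at $y\in\mathcal N_u$. These sources sum to $-\partial_sp^+_s(\mathcal A_u)$, where $p_s^+(\mathcal A_u)$ is the mass on $\mathcal A_u$. Duhamel's formula gives

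$$\begin{aligned}p_t^+(x_0)-p_t^-(x_0)={}&-\int_0^t\sum_{y\in\mathcal N_u}\big(p_s^+(y)-p_s^+(u)\big)\big(p^-_{t-s}(y)-p^-_{t-s}(y_0)\big)\,ds\\&-\partial_t\int_0^tp_s^+(\mathcal A_u)\,p^-_{t-s}(y_0)\,ds.\end{aligned}\tag{2.3}$$

Write the last derivative as

$$p^+_{t/2}p^-_{t/2}+\int_0^{t/2}\big(p_s^+\dot p^-_{t-s}+\dot p^+_{t-s}p^-_s\big)\,ds .$$

Split the first integral at $t/2$, and in each half call the shorter time $s$. Now substitute (2.2). All points involved are joined by paths of length $\prec1$, so $g$ may be evaluated at $u$. For $u\ne0$, the shift from $\bar s$ to $s$ is within the errors of (2.2).

The factor with time $s$ confines $u$ to $|u|\prec\bar s^{1/2}$. There $|\nabla g_{t-s}(u)|\prec\bar s^{1/2}t^{-5/2}$. The error in each integrand is therefore

$$\prec\bar s^{-2}t^{-5/2}+\bar s^{-3/2}t^{-11/4}.$$

The $\ell^2$ norm over $u$ adds a factor $\bar s^{3/4}$, and integration over $s\le t/2$ gives $\prec t^{-5/2}$. The product at time $t/2$ has $\ell^2$ error $\prec t^{-11/4}$. For $u=0$ the whole of (2.3) is $\prec t^{-5/2}$.

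Let $r=|u|>0$ and $\xi=r^2/Dt$. The Laplace transform of $g_t(u)$ is $e^{-r\sqrt{\lambda/D}}/4\pi Dr$. It gives

$$\int_0^tg_s(u)g_{t-s}(u)\,ds=\frac{g_t(2u)}{2\pi Dr},\qquad\int_0^t\nabla g_s(u)\otimes\nabla g_{t-s}(u)\,ds=\frac{u\otimes u}{r^2}\,\frac{(1+2\xi)\,g_t(2u)}{4\pi D^2tr}.$$

Thus $\Delta_uX_t=-\theta^{-2}K_t(u)+\epsilon_u$, where $K_t(0)=0$ and

$$K_t(u)=\frac{e^{-\xi}}{(4\pi Dt)^{5/2}\,r}\Big[\frac{u\cdot\Pi_uu}{Dr^2}(1+2\xi)+m_u(2\xi-3)\Big],\qquad\sum_u\mathbb E\,\epsilon_u^2\le C_\varepsilon t^{-5+\varepsilon}.\tag{2.4}$$

To pass to expectations, use $|\Delta_uX_t|\le1$ and the moments of $\Pi_u$ and $m_u$ on the exceptional events. The sites outside $B_{t^2}$ are negligible by (A.1) and the moments of the radius $\varrho$ of Appendix B.

**Summation over atoms.** As in [7], use the orthogonal martingale expansion

$$X-\mathbb EX=\sum_u(n_u-n)\,\widehat{\Delta_uX}.$$

Applying it to each $X_{k\beta}$ and summing over $k$ gives

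$$F_{[0]}-\mathbb EF_{[0]}=-\theta^{-2}\sum_u(n_u-n)\sum_{k\ge1}z^k\hat K_{k\beta}(u)+O_{L^2}\big(z\beta^{-5/2+\varepsilon}\big).\tag{2.5}$$

The variance of the main term is a Riemann sum. The singularity $r^{-2}$ is integrable, and the series in $k$ converges uniformly because $K_t$ has $\ell^2$ norm of order $t^{-9/4}$. Gaussian integration gives

$$\int\mathbb E\,\hat K_s\hat K_t\,d^3u=\frac{\pi}{(4\pi D)^{9/2}(st)^2(s+t)^{1/2}}\Big[c_1+c_2\frac{st}{(s+t)^2}\Big].$$

So the main term has the variance stated in (2.1).

Up to an absolute factor, the bracket in (2.1) equals $z^2\,\mathbb E\int_0^\infty(\kappa\phi_1+m\phi_0)^2dr$, where

$$\phi_1=\sum_kz^{k-1}k^{-5/2}e^{-r^2/k}\Big(1+\frac{2r^2}k\Big),\qquad\phi_0=\sum_kz^{k-1}k^{-5/2}e^{-r^2/k}\Big(\frac{2r^2}k-3\Big).$$

These functions are linearly independent: $3\phi_1+\phi_0$ vanishes only at $r=0$, while $\phi_1(0)>0$. They depend continuously on $z\in[0,1]$ in $L^2(dr)$. Hence the bracket is at least $cz^2\,\mathbb Em^2$. Finally $\mathbb Em\ge\mathbb P(\mathcal N_0\ne\emptyset)\ge\theta$, which proves the lower bound.

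**The limit law.** Approximate $(\hat\Pi_0,\hat m_0)$ in $L^2$ by a function of finitely many preceding sites. By orthogonality, this changes (2.5) by an arbitrarily small multiple of $z\beta^{-9/4}$.

The new summands have a finite range of dependence, and each is $O(z\beta^{-5/2})$. After normalization their sum is asymptotically Gaussian and has bounded fourth moment. It is asymptotically independent of any local event, because only finitely many summands interact with that event. Approximating $\{0\in\mathcal C\}$ by local events gives the same limit law and variance for $F_0$ conditioned on $0\in\mathcal C$.

It remains to replace $F_0$ by $d_0$. Apply Theorem 1 with $\varepsilon=\delta=1/(10a)$ and $M=\beta^\varepsilon\max(1,T/h)$. By (B.2), hypothesis (1.1) fails with probability smaller than any power of $1/\beta$. In that case use $d_0\le z$ (Appendix A) and $F_0\le z/(1-z)$. Thus

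$$\|(d_0-F_0)1_{0\in\mathcal C}\|_{L^2}\le Cz\beta^{-23/10}=o(z\beta^{-9/4}).\qquad∎$$

## 3. Low Concentration of Nonmagnetic Impurities

Let $G_0$ be the Green's function of the Laplacian on the full lattice, and let

$$I=G_0(0)-G_0(2e_1)=\int_{[-\pi,\pi]^3}\frac{d^3k}{(2\pi)^3}\,\frac{\sin^2k_1}{\sum_i(1-\cos k_i)}\approx0.2098 .$$

This is the integral $I_{s^2}(3)$ of [1].

**Theorem 3.** *As $n\to1$, one has $\theta\to1$, $D\to1$ and*

$$c_1\to c_1^0=\frac{2(1+I)(3I-1)}{(1-I)^2}\approx-1.44,\qquad c_2\to c_2^0=\frac{3(3-I)^2}{(1-I)^2}\approx37.4 .$$

*Hence, letting first $T\to0$ as in Theorem 2 and then $n\to1$, the relative fluctuation on the infinite cluster is*

$$\boxed{\ \frac{\overline{\overline{(\Delta\sigma)^2}}}{\sigma^2}\simeq4\pi(1-n)\Big(\frac T{2\pi J}\Big)^{9/2}\big[c_1^0Y_1(e^{-h/T})+c_2^0Y_2(e^{-h/T})\big].\ }\tag{3.1}$$

*Proof.* Take $u=0$. Clearly $\theta\to1$ and $m_0\to1$ in probability. By Lemma B(b), the moments of $\varphi^+(x)$ stay bounded, uniformly in $x$. Any distributional limit of $\varphi^+$ is therefore harmonic on $\mathbb Z^3$ and grows more slowly than any power. It is constant, so $D\to1$.

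By the same lemma, any limit of $\psi^-$, taken modulo constants, differs from $x$ by a function of finite energy. It is also harmonic on the lattice with the origin removed. Harmonic functions of finite energy on this graph are constant, so the limit is unique. Substitution shows that it is

$$\psi_i^-(x)=x_i+\frac{G_0(x-e_i)-G_0(x+e_i)}{1-I}.$$

At the six neighbours of the origin this equals $x_i/(1-I)$. Hence $\Pi_0$ tends to $2/(1-I)$ times the unit matrix. All moments of $\Pi_0$ and $m_0$ stay bounded, so the convergence holds in $L^2$ and passes to conditional expectations. Insert $\kappa=2/(1-I)$ and $m=1$ in $c_1,c_2$. Finally $\sigma\to\frac12$ as $T\to0$. ∎

Equation (2.4) shows what is missing from (0.1). A single vacancy shifts the magnetization at distance $r$ by an amount of order $T^{5/2}/r$, out to $r\sim T^{-1/2}$. The squares of these shifts sum to order $T^{9/2}$, and their contribution is linear in the number of vacancies. The factorization used in [1] discards this correlation between a vacancy at one site and the magnetization at another.

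The average in [1] includes finite clusters, but this does not rescue (0.1). At fixed $h/T$, an isolated atom has deficit $z/(1+z)$ at every temperature, while the deficit on $\mathcal C$ tends to zero. The variance over all magnetic sites therefore stays bounded away from zero as $T\to0$.

Nor does it help to take $n\to1$ first, at fixed $\beta\ge1$ and $z$. For a neighbour $u$ of the origin, the variance over magnetic sites is at least $n(1-n)(\mathbb E\Delta_ud_0)^2$. By (A.2), $\mathbb E\Delta_ud_0$ tends to the shift produced by one vacancy in the full lattice. This shift is analytic in $|z|<1$. Its first Taylor coefficient $p^+_\beta(0,0)-p^-_\beta(0,0)$ is analytic in $\beta$ and not identically zero. Outside a discrete set of $\beta$, and then of $z$, the variance is thus at least a constant times $1-n$.

## 4. Conclusions

On the infinite cluster of the dilute spin-½ ferromagnet, the structural fluctuations of magnetization are Gaussian at low temperature. Their variance is given by (2.1) at every concentration above the percolation threshold. Magnon interactions do not affect it at leading order.

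At weak dilution the variance is linear in $1-n$ and, at fixed $h/T$, proportional to $T^{9/2}$. Both exponents differ from those of (0.1).

The results cover every fixed $h>0$, every fixed $h/T>0$, and fields with $h/T\to0$ slowly. In the last case the coefficient tends to its value at $z=1$. I expect this value to hold for the spontaneous magnetization as well, but that is not proved here.

## Appendix A. Reduction to a Finite Box

Davies' bound [12] gives $p_t(x,y)\le\exp(-c\ell^2/(t+\ell))$ for points at distance $\ell$, on any subgraph of $\mathbb Z^3$. Summing the exit rates, the walk leaves $B_\ell(x)$ before time $t$ with probability at most

$$\eta(\ell,t)=Ct\ell^2\exp\big(-c\ell^2/(t+\ell)\big).\tag{A.1}$$

**Locality.** The Lee–Yang theorem [13] states that $\operatorname{Tr}\big(e^{-\beta\mathcal H_\Lambda}\prod_yz_y^{\nu_y}\big)\ne0$ when all $|z_y|<1$. In this form it follows from Asano contraction, Trotter's formula and Hurwitz's theorem, applied to the factors $e^{-s(1-\tau)}$ and $e^{-s\nu}$.

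Split $Z=Z_0+Z_1$ according to the value of $\nu_x$. Varying $z_x$ alone shows that $|Z_1|\le|z||Z_0|$. Hence $d_x=Z_1/Z$ is analytic in $|z|<1$ and bounded by $|z|/(1-|z|)$. Its $k$th Taylor coefficient is at most $ek$ in modulus, and $d_x\le z$ for positive $z$.

Let $d^R$ denote $d_x$ in the cube $B_R(x)$. Let $\beta\ge1$, $R\le R'\le2R$ and $K=\lfloor(R/\sqrt\beta)^{1/3}\rfloor\ge C\log2\beta$. We claim that

$$|d^R-d^{R'}|\le Cz\big[e^{-K}+Kz^K(1-z)^{-2}\big].\tag{A.2}$$

The second term accounts for the Taylor coefficients of order above $K$.

For the others, write $Z=\sum_Az^{|A|}w(A)$. Here $w(A)$ is the probability that the stirring trajectories starting in $A$ stay in the cube and occupy $A$ at time $\beta$ [10]. Define $\tilde w$ by requiring also that each trajectory stays within $\ell=\lfloor R/5K\rfloor$ of its starting point. Then $|w-\tilde w|\le|A|\,\eta(\ell,\beta)$.

The weight $\tilde w$ factorizes over sets more than $2\ell+2$ apart. By the linked-cluster expansion, as a formal power series, the first $K$ coefficients of the modified deficit $\tilde d_x$ involve only sites within $K(2\ell+2)<R$ of $x$. They are the same for the two cubes.

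Put $V=|B_{2R}|$. On $|z|\le1/4V$ both partition functions lie within ½ of 1, so $|d_x-\tilde d_x|\le C\eta$. The $k$th coefficients thus differ by at most $C\eta(4V)^k$. Since $\ell^2/(\beta+\ell)\ge cK^2$, we have $K\eta(4V)^K\le e^{-K}$. This proves (A.2).

Summing (A.2) over dyadic radii proves that the infinite-volume limit exists. Starting from $R=M^3\sqrt\beta$, it gives the first fact of Section 1 for $d_x$. For $F_x$, use (A.1) when $k\le M$ and $z^M\le e^{-\beta^\varepsilon}$ when $k>M$.

**The partition function.** We use two results of Caputo, Liggett and Richthammer [14]. The spectral gap of the exclusion process on a finite connected graph is at least that of one walker. The octopus inequality states that, for $c_y\ge0$,

$$\Big(\sum_yc_y\Big)\sum_yc_y(1-\tau_{vy})\ge\sum_{y<y'}c_yc_{y'}(1-\tau_{yy'}).$$

Put $k=\lceil\beta^{1/4}\rceil$. By cutting a spanning tree, cover $\Lambda$ with disjoint connected subsets of $\mathcal C$ having between $k$ and $7k$ sites. Each has gap at least $(7k)^{-2}$, so its partition function at $(\beta/2,1)$ is at most $7k+2$. Dropping the bonds between pieces gives $\log Z(\beta/2,1)\lesssim\beta^{5/4}$. The sectors $N>\beta^{11/8}$ therefore contribute at most $z'$ to $Z(\beta/2,z')$, if $a$ is large enough.

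For the other sectors we use the doubling argument of Alon and Kozma [15]. For a symmetric stochastic matrix $P$, put $\mathcal D(P)=\sum_{y<y'}P_{yy'}(1-\tau_{yy'})$. Apply the octopus inequality at each $v$ with $c_y=P_{vy}$, $y\neq v$. Summing over $v$ gives $\mathcal D(P^2)\le2\mathcal D(P)$.

Iteration gives $\mathcal D(p_t)\le t\mathcal H$ on finite graphs, and then on $\mathcal C$ by exhaustion. Compressing to $\Lambda$ and using (1.1),

$$t\mathcal H_\Lambda\ge\sum_{y,y'\in\Lambda}\big(\delta_{yy'}-p_t(y,y')\big)b_y^\dagger b_{y'}-Mt^{-3/2}N^2 .$$

Take $t=\beta/M$. For $N\le\beta^{11/8}$ the last term changes $\beta\mathcal H_\Lambda/2$ by at most $N/2M$. The first term is the restriction of a free Bose Hamiltonian to hard-core states.

Let $\alpha_i\in[0,1]$ be the eigenvalues of $p_t$ restricted to $\Lambda$. By the min–max principle,

$$Z(\beta/2,z')\le z'+\prod_i\Big(1-z'e^{1/2M}e^{-M(1-\alpha_i)/2}\Big)^{-1}.$$

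By (1.1), $\sum_i\alpha_i\lesssim1$. Hence $\sum_ie^{-M(1-\alpha_i)/2}\le2\sum_i\alpha_i+|\Lambda|e^{-M/4}\lesssim1$. Taking logarithms proves the second fact of Section 1.

## Appendix B. Calculation of the Heat Kernel on the Infinite Cluster

Analogues of several estimates below are known for bond percolation [6]. We derive what is needed for site dilution.

### B.1. Geometry and a first bound

Call a translation-covariant field *tame* if all its moments are finite. Tame fields are $\prec1$. Let $\varrho(x)\ge2$ be the least radius such that, for all $R\ge\varrho(x)$ and both values of $n_x$:

- $\mathcal C$ meets $B_R(x)$;
- any two points of $\mathcal C\cap B_R(x)$ are joined in $\mathcal C\cap B_{2R}(x)$;
- finite clusters meeting $B_R(x)$ lie in $B_{2R}(x)$.

For $n>n_c$ the field $\varrho$ is tame. This is the local uniqueness property of supercritical site percolation [16]. For $n$ near 1 its moments are bounded uniformly, by the Peierls argument.

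Write $|\cdot|_q$ for $\ell^q$ norms, $\nabla v$ for differences along bonds of $\mathcal C$, and $\nabla_0$ for differences on the full lattice. Extend $v$ from $\mathcal C$ by $\tilde v(x)=v([x])$. All functions below are negligible outside a cube of size polynomial in $t$. For them, $|\tilde v|_q\prec|v|_q$ and $|\nabla_0\tilde v|_q\prec|\nabla v|_q$.

Let $\check v$ be the Fourier transform of $v$ extended by zero. Following Nash, split $|v|_2^2=\langle v,\tilde v\rangle$ in Fourier space at $|k|=K$. This gives

$$|v|_2\prec K^{3/2}\sup_{|k|\le K}|\check v(k)|+K^{-1}|\nabla v|_2 .$$

Apply this to $v_s=e^{-sL}f$, for which $|\nabla v_s|_2\le s^{-1/2}|v_{s/2}|_2$. With $K=t^\alpha s^{-1/2}$ and $s\ge t^{2\alpha}$,

$$|v_s|_2\prec t^{3\alpha/2}s^{-3/4}\sup_{|k|\le K}|\check v_s(k)|+t^{-\alpha}|v_{s/2}|_2 .\tag{B.1}$$

For $f=\delta_x$ we have $|\check v_s|\le1$. Iterate (B.1) a bounded number of times and take $\alpha>0$ arbitrarily small. This gives $|v_s|_2\prec\bar s^{-3/4}$, and hence

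$$p_s(x,y)\prec\bar s^{-3/2}\qquad(x,y\in\mathcal C).\tag{B.2}$$

By (A.1), $e^{-sL}\delta_x$ is negligible beyond distance $t^\varepsilon\bar s^{1/2}$ from $x$. Passing from $\ell^2$ to $\ell^1$ norms therefore costs a factor $\prec\bar s^{3/4}$.

### B.2. Harmonic coordinates

**Lemma B.** *There is a tame field $\varphi$, zero off $\mathcal C$ and covariant under the cubic group, such that $\psi=x+\varphi$ is harmonic on $\mathcal C$. Put $\Phi(x)=\frac12 1_{x\in\mathcal C}\sum_{y\sim x}(\psi(y)-\psi(x))\otimes(y-x)$.*

*(a) The fields $1_{\mathcal C}-\theta$ and $\Phi-\theta D\,\mathrm{Id}$ are divergences of tame flows on $\mathbb Z^3$.*

*(b) The moments of $\varphi$, and of the energy $\sum_{\mathcal C^-}|\nabla(\psi^+-\psi^-)|^2$ for $u=0$, stay bounded as $n\to1$.*

*Proof.* The moment argument adapts that of Gloria and Otto [9]. Consider the first component. For $0<\lambda\le1$ let $G=(\lambda+L)^{-1}$ on $\mathcal C$, and let $\varphi=-GLx_1$, which is bounded. Put

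$$e_v(x)=\lambda v(x)^2+\sum_{y\sim x}(v(y)-v(x))^2,\qquad Y=1+e_\varphi^{1/2}.$$

All constants below are independent of $\lambda$ and depend on $n$ only through $\theta$ and the moments of $\varrho$. Norms $\|\cdot\|_q$ are in $L^q(\mathbb P)$.

*Green's function.* Test the equation for $G\delta_x$ with $\min(G\delta_x,c)$, where $c$ is the maximum of $G\delta_x$ at distance $R-1$ from $x$. By the maximum principle, the sum of $e_{G\delta_x}$ over sites at distance at least $R$ is at most $2c$. The total sum is at most $2G(x,x)$. Estimate $G\le\int p_s\,ds$ by (A.1) for $s\le R$ and by (B.2) for $s>R$. For all $q$ this gives

$$\Big\|1_{x\in\mathcal C}\sum_{|y-x|_\infty\ge R}e_{G\delta_x}(y)\Big\|_q\le C_q(1+R)^{-1/3}.\tag{B.3}$$

*Changing one site.* Let primes refer to the configuration with $n_u$ changed. The clusters differ only within $B_{2\varrho(u)}(u)$. Extend $\psi'$ to $\mathcal C\setminus\mathcal C'$ by its value at a neighbour of $u$ in $\mathcal C'$. On $\mathcal C$,

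$$\varphi'-\varphi=G\zeta_u,\qquad\zeta_u=\lambda\varphi'+L\psi'.$$

The source $\zeta_u$ is supported in $B_{2\varrho(u)}(u)$. Its sum is $\pm\lambda\sum_{\mathcal C\triangle\mathcal C'}\varphi'$. Let $B^*=B_{4\varrho(u)}(u)$. Subtracting one value of $v$ and summing along paths in $B^*$ gives

$$|\langle v,\zeta_u\rangle|\le C\varrho(u)^C\max_{B^*}Y'\,\Big(\sum_{B^*}e_v\Big)^{1/2}.$$

Take $v=\varphi'-\varphi$ and exchange the roles of the two configurations. With $W_u=C\varrho(u)^C\max_{B^*}Y$, this bounds the total energy of $\varphi'-\varphi$ on $\mathcal C'$ by $W_u^2$. In particular $\max_{B^*}Y'\le CW_u$. After enlarging $C$, for finitely supported $f$,

$$\sum_u\langle f,\varphi'-\varphi\rangle^2\le\sum_xU(x)\,e_{Gf}(x),\qquad U(x)=\sum_{u:\,x\in B^*}W_u^2 .\tag{B.4}$$

Since $\varrho$ is tame, Hölder's inequality gives $\|U\|_{(q+1)/2}\le C_q\|Y\|_{q+2}^2$.

*Moments.* We use the moment form of the Efron–Stein inequality [17], valid for $q\ge2$:

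$$\|X-\mathbb EX\|_q\le C_q\Big\|\Big(\sum_u(X'-X)^2\Big)^{1/2}\Big\|_q .$$

Take $X=\psi([0])$ and an even $q\ge20$. Then

$$X'-X=\langle\delta_{[0]},\varphi'-\varphi\rangle+\psi'([0]')-\psi'([0]).$$

The last difference vanishes unless $|u|_\infty\le\varrho(0)+2\varrho(u)$. It is then bounded by a sum of $C(Y+W_u)$ over a cube about $u$ of radius $C(|u|+\varrho(u))$. These terms contribute at most $C\|Y\|_{q+2}$.

For the first term use (B.3) and (B.4) on dyadic shells. The maximum of $U$ on a shell of radius $R$ costs a factor $R^{6/(q+1)}$, and $\sum_RR^{6/(q+1)-1/3}$ converges. Now $\varphi(0)=X1_{0\in\mathcal C}$ has mean zero by reflection, so $\theta|\mathbb EX|\le\|X-\mathbb EX\|_q$. We obtain

$$\|\varphi\|_q\le C\|Y\|_{q+2}.$$

Conversely, test the equation for $\varphi$ with $\varphi^{q+1}$ and use stationarity. This gives

$$\lambda\mathbb E\varphi^{q+2}+\mathbb E\sum_{y\sim0}\big(\varphi(0)^q+\varphi(y)^q\big)\big(\varphi(y)-\varphi(0)\big)^2\le C\,\mathbb E\varphi^q .$$

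Therefore $\mathbb EY^{q+2}\le C(1+\mathbb E\varphi^q)\le C\|Y\|_{q+2}^q$. All moments of $Y$, $\varphi$ and $U$ are thus bounded uniformly in $\lambda$.

*Averages.* Let $\omega$ be a deterministic function supported in $B_R$, and let $X=\sum_x\omega(x)\Phi_{1j}(x)$. Then $X=\langle f,\psi\rangle$, where $f$ is the divergence of a flow on $\mathcal C$ of norm at most $C|\omega|_2$. Hence $\sum e_{Gf}\le C|\omega|_2^2$.

Changing $n_u$ changes $X$ by $\langle f,\varphi'-\varphi\rangle$ plus a local term bounded by $CW_u\sum_{B^*}|\omega|$. In (B.4), inside $B_{2R^{12}}$, replace $U$ by its maximum. Outside that cube, use (B.3) on dyadic shells together with $|f|_1^2\le CR^3|\omega|_2^2$. It follows that

$$\|X-\mathbb EX\|_q\le C_{q,\varepsilon}R^\varepsilon|\omega|_2 .\tag{B.5}$$

The same holds with $1_{\mathcal C}$ in place of $\Phi$, where only local terms occur.

*The limit.* Let $\lambda\to0$ along a subsequence on which $\varphi$ converges weakly in every $L^q$. The equation and the symmetries are linear, and the bounds are convex, so all pass to the limit. This gives harmonicity and (b).

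Cubic symmetry and $\mathbb E[\varphi L\psi]=0$ give $\mathbb E\Phi=\theta D\,\mathrm{Id}$. Here $D>0$ because $\psi_1$ cannot be constant on $\mathcal C$.

The kernel $\nabla_0G_0$ has $\ell^2$ norm $O(R^{-1/2})$ on a dyadic shell. By (B.5), its convolution with either centred field converges in every $L^q$. The resulting tame flow has that field as its divergence. This proves (a). ∎

### B.3. The two-scale expansion

For smooth $g$ on $\mathbb R^3$ put $g^\varphi=g+\varphi\cdot\nabla g$ on $\mathcal C$. Define the residual $\mathcal Rg=-Lg^\varphi-D(\Delta g)^\varphi$, extended by zero.

In its Taylor expansion the first-order terms cancel because $L\psi=0$. The coefficient of $\nabla^2g(x)$ is

$$\Phi(x)-D\,1_{x\in\mathcal C}\,\mathrm{Id}+\tfrac12\sum_{y\sim x}(\varphi(x)+\varphi(y))\otimes(y-x).$$

The last sum is the divergence of a tame flow. By Lemma B(a), so is the rest. Summation by parts gives, with a tame $W$,

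$$|\langle v,\mathcal Rg\rangle|\le\sum_xW(x)\Big(|\nabla_0\tilde v(x)|\sup_{B_2(x)}|\nabla^2g|+|\tilde v(x)|\sup_{B_2(x)}|\nabla^3g|\Big).\tag{B.6}$$

**Gradient bound.** Let $v_s=e^{-sL}(\delta_y-\delta_{y'})$ with $y\sim y'$. Then $|v_s|_1\le2$, and $|\nabla v_s|_1\prec\bar s^{-1/2}$ by B.1. For $g=e^{ik\cdot x}$, the function $\mu(s)=\sum v_sg^\varphi$ satisfies

$$\mu(0)\prec|k|,\qquad\dot\mu+Dk^2\mu\prec k^2\bar s^{-1/2}+|k|^3,$$

by (B.6). It differs from $\check v_s(k)$ by $\prec|k|$. So $\check v_s(k)\prec t^{3\alpha}s^{-1/2}$ for $|k|\le t^\alpha s^{-1/2}$. Iterating (B.1) gives $|v_s|_2\prec\bar s^{-5/4}$.

Now let $f$ be either $\delta_y$ (case $i=0$) or $\delta_y-\delta_{y'}$ (case $i=1$), and let $v_s=e^{-sL}f$. The semigroup property and the spectral theorem give

$$\begin{aligned}|\partial_s^jv_s|_\infty&\prec\bar s^{-(3+i)/2-j},&|\nabla v_s|_\infty&\prec\bar s^{-(4+i)/2},\\|v_s|_1&\prec\bar s^{-i/2},&|\nabla v_s|_1&\prec\bar s^{-(1+i)/2}.\end{aligned}\tag{B.7}$$

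**Proof of (2.2).** Put $w_s=p_s(x_0,\cdot)-\theta^{-1}g_{\bar s}^\varphi$. Then $\partial_sw_s=-Lw_s+\theta^{-1}\mathcal Rg_{\bar s}$. With $c=v_s(x_0)$, Duhamel's formula reads

$$\begin{aligned}\langle f,w_s\rangle={}&\theta^{-1}\int_{s/2}^s\langle v_{s-r},\mathcal Rg_{\bar r}\rangle\,dr+\theta^{-1}\int_0^{s/2}\langle v_{s-r}-c,\mathcal Rg_{\bar r}\rangle\,dr\\&+\langle v_s-c,w_0\rangle+c\,\langle1,w_{s/2}\rangle .\end{aligned}$$

We show that each term is $\prec A$, where $A=\bar s^{-(4+i)/2}$.

- In the first term, use (B.6) with the $\ell^1$ bounds of (B.7) and $|\nabla^jg_{\bar r}|_\infty\le C\bar s^{-(3+j)/2}$.
- For $r\le s/2$, (B.7) gives $|\nabla v_{s-r}|\prec A$ and $|\tilde v_{s-r}(x)-c|\prec A(|x|+\bar r^{1/2})$. By (B.6), the second integrand is $\prec A/\bar r$. The same bounds make the third term $\prec A$.
- Lemma B(a) gives $\langle1,w_{s/2}\rangle\prec\bar s^{-1/2}$, and $c\prec\bar s^{-(3+i)/2}$.

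The cases $i=0$ and $i=1$ give the first and third lines of (2.2). The difference in the first line is $\prec\bar s^{-2}$, and its second time derivative is $\prec\bar s^{-7/2}$ by (B.7). Taylor's formula with step $\bar s^{3/4}$ gives the second line. ∎
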